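\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Maximal inequalities and the logarithmic term\\ in the PAC-Bayes-kl generalization bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The PAC-Bayes-kl inequality is the standard high-probability bound on generalization error in terms of information. It differs from the corresponding Chernoff bound by a term $\ln(2\sqrt n)$, where $n$ is the sample size. Langford asked in 2002 whether the logarithmic term can be deleted. We answer this question and reduce the term exponentially: (i) we show that it can be replaced by $\ln\ln n+O(1)$, or by a term that is doubly logarithmic in the information and independent of $n$, with no loss in any other constant, (ii) we show that it can be replaced by $\ln 2$ in the widely used small-loss forms of the inequality, and (iii) we show that deleting it gives a false statement at every confidence level. The main tool is a weak-type maximal inequality for the noise operator on an arbitrary product space, with constant $1+(\ln n)/\pi$.
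\end{abstract}

\section{Introduction}

The generalization error of a learning algorithm is controlled by the information that its output $W$ carries about the training sample $S$ \cite{RZ,XR}. Masiha, Gohari and Yassaee \cite{MGY} asked for the sharpest bound of this kind. They identified it with a rate-distortion function, and estimated that function by a dual formula in which a multiplier is tuned to the information budget. For losses in $[0,1]$, the same duality gives
\[
n\,\kl\big(\E L_S(W)\,\|\,\E L_\mu(W)\big)\le I(S;W),
\]
where $L_S$ and $L_\mu$ are the empirical and population risks and $\kl$ is the binary relative entropy (see \cite{HG}). Tail bounds of Sanov and Chernoff type are also studied in \cite{MGY}, for a $W$ that is independent of $S$.

To certify a trained model, one needs both features at once. The bound must hold with high probability, and the output must be allowed to depend on the sample. The budget is then the divergence $D(Q\|P)$ of the learned distribution $Q$ from a fixed prior $P$. This budget is random, so the multiplier has to be tuned after seeing the data. The desired statement is that, with probability at least $1-\delta$,
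\begin{equation}\label{eq:goal}
n\,\kl_+\big(L_S(Q)\,\|\,L_\mu(Q)\big)\le D(Q\|P)+\ln\frac{\xi}{\delta}\qquad\text{for all }Q.
\end{equation}
Here $\kl_+$ is the one-sided version of $\kl$, and $\ln\xi$ is the price of tuning. For a single hypothesis, \eqref{eq:goal} with $\xi=1$ is Chernoff's bound. In general \eqref{eq:goal} is known with $\xi=n+1$ \cite{LS} and, since 2004, with $\xi=2\sqrt n$ \cite{Maurer}. Langford \cite{Langford} asked whether the logarithmic term can be removed. The statement with $\xi=1$ was raised again as an open problem by Foong, Bruinsma, Burt and Turner \cite{Foong}, who call it the conjectured PAC-Bayes-kl bound.

Our contributions are the following.
\begin{itemize}
\item We prove a weak-type maximal inequality for the noise operator on any product of $n$ probability spaces, with constant $1+(\ln n)/\pi$ (Theorem \ref{thm:max}). It takes the place of the union bound over the multiplier.
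\item We prove \eqref{eq:goal} with $\xi=40+9\ln n$ (Theorem \ref{thm:main}). We also prove a version in which the price is $2\ln\ln(H+3)+O(1)$, where $H=D(Q\|P)+\ln(1/\delta)$, whatever the sample size (Theorem \ref{thm:free}).
\item We show that $\xi=2$ suffices when $\kl$ is replaced by the Poisson relative entropy. This removes the factor $\sqrt n$ from the usual small-loss relaxations of \eqref{eq:goal}. The same price holds for unbounded non-negative losses and for Gaussian processes (Theorem \ref{thm:two}).
\item We disprove the conjectured bound: \eqref{eq:goal} with $\xi=1$ is false for every $\delta\in(0,1)$ (Theorem \ref{thm:false}).
\end{itemize}
Thus, for large $n$, the best $\xi$ lies between $1.1$ and $40+9\ln n$. We do not determine whether it is bounded.

Section \ref{sec:max} states the maximal inequalities. Section \ref{sec:gen} reviews the known generalization bounds and states the new ones. Section \ref{sec:future} lists open questions, and Section \ref{sec:proofs} contains the proofs.

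\subsection{Notation and preliminaries}
The sample $S=(Z_1,\dots,Z_n)$ is i.i.d.\ with law $\mu$, and the loss $\ell:\mathcal W\times\mathcal Z\to[0,\infty)$ is jointly measurable. We write
\[
L_\mu(w)=\E\,\ell(w,Z),\qquad L_S(w)=\frac1n\sum_{i=1}^n\ell(w,Z_i),
\]
and $L_\mu(Q)$, $L_S(Q)$ for the averages over $w\sim Q$. The prior $P$ on $\mathcal W$ does not depend on $S$. The phrase ``for all $Q$'' refers to all distributions with $D(Q\|P)<\infty$. Such a statement holds with probability $1-\delta$ if it holds on a measurable event of that probability.

Let $d(q\|p)=q\ln(q/p)-q+p$, so that $\kl(q\|p)=d(q\|p)+d(1-q\|1-p)$. Put $\kl_+(q\|p)=\kl(q\|p)$ for $q<p$, and $\kl_+(q\|p)=0$ otherwise. We use the elementary bounds
\begin{equation}\label{eq:d}
\frac{(p-q)^2}{2\max\{p,q\}}\le d(q\|p)\le\frac{(p-q)^2}{p},
\end{equation}
and the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
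\E_{w\sim Q}\ln A_w-D(Q\|P)\le\ln\int A_w\,dP(w)\qquad(A_w\ge0).
\end{equation}
Equality holds in \eqref{eq:DV} when $dQ\propto A_w\,dP$.

\section{Maximal inequalities}\label{sec:max}

\subsection{The noise operator}
For $\rho\in[0,1]$, let $T_\rho$ be the Markov operator that acts independently on the coordinates of $S$. It keeps each coordinate with probability $\rho$ and otherwise redraws it from its law. In the next definition and theorem the coordinates need only be independent.

\begin{definition}
Let $\Lambda\subset(0,\infty)$ be countable. A family $(M_\lambda)_{\lambda\in\Lambda}$ of non-negative functions of $S$ is \emph{admissible} if $\E M_\lambda\le1$ for all $\lambda$, and $T_{\lambda'/\lambda}M_\lambda\le M_{\lambda'}$ whenever $\lambda'\le\lambda$.
\end{definition}
For example, $M_\rho=T_\rho f$ is admissible for any $f\ge0$ with $\E f\le1$.

\begin{theorem}\label{thm:max}
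For every admissible family and every $x>1$,
\[
\Pb\Big[\sup_{\lambda\in\Lambda}M_\lambda(S)>x\Big]\le\frac{\kappa_n}{x-1},\qquad \kappa_n=1+\frac{\ln n}{\pi}.
\]
If $\Lambda\subset\{e^{j/R}:j\in\mathbb Z\}$ for some $R\ge1$, then $\kappa_n$ may be replaced by $1+\frac12\ln(3R)$.
\end{theorem}
The proof is given in Section \ref{pf:max}.

\begin{remark}
The maximal theorems of Stein \cite{Stein} and Rota \cite{Rota} bound $\sup_\rho T_\rho f$ in $L^r$ for $r>1$. See \cite{HKS} for related results on the hypercube. They do not suffice here, because the $L^r$ norms of our likelihood ratios can be exponentially large. For general reversible chains the weak-type $L^1$ bound fails \cite{Ornstein}. We also recall a 2026 preprint of Spector and Stockdale that gives a weak-type constant of order $\ln d$ for the heat semigroup on $\mathbb R^d$. We mention it from memory and do not use it. Our proof combines the classical second-moment method for hitting probabilities with a Fourier transform in the noise parameter.
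\end{remark}

\subsubsection{Application}
Let $\ell$ take values in $[0,1]$. Write $p_w=L_\mu(w)$ and
\begin{equation}\label{eq:B}
B_w(\lambda)=\prod_{i=1}^n\Big(1+\lambda\big(p_w-\ell(w,Z_i)\big)\Big).
\end{equation}
These are the betting products used in \cite{Jang}. They are non-negative when $\lambda\ge0$ and $\lambda(1-p_w)\le1$. They satisfy
\begin{equation}\label{eq:TB}
\E B_w(\lambda)=1,\qquad T_\rho B_w(\lambda)=B_w(\rho\lambda).
\end{equation}

\begin{corollary}
With probability at least $1-\delta$, for all $Q$ and all $\lambda\in[0,1)$,
\[
\E_{w\sim Q}\ln B_w(\lambda)\le D(Q\|P)+\ln(1+\kappa_n/\delta).
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:max} to $\int B_w(\lambda)\,dP$ for rational $\lambda$. Then use continuity in $\lambda$ and \eqref{eq:DV}.
\end{proof}
Note that $\kappa_n<5.4$ for $n\le10^6$.

\subsection{Families with monotone power}
Under a monotonicity condition the maximal inequality has constant one. The telescoping below is of the kind used for multiple testing under positive dependence \cite{BY}.

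\begin{lemma}\label{lem:mono}
Let $\nu_1,\dots,\nu_m$ be probability measures with densities $M_1,\dots,M_m$ with respect to a probability measure $\nu_0$. Fix $x>0$ and let $\mathcal A_j=\{\max_{i\le j}M_i\le x\}$. If $\nu_{j+1}(\mathcal A_j)\le\nu_j(\mathcal A_j)$ for $1\le j<m$, then $\nu_0(\max_jM_j>x)\le1/x$.
\end{lemma}
\begin{proof}
Let $\mathcal A_0$ be the whole space. Since $M_j>x$ on $\mathcal A_{j-1}\setminus\mathcal A_j$,
\[
x\,\nu_0(\mathcal A_m^c)\le\sum_{j=1}^m\big[\nu_j(\mathcal A_{j-1})-\nu_j(\mathcal A_j)\big]\le\nu_1(\mathcal A_0)-\nu_m(\mathcal A_m)\le1.\qedhere
\]
\end{proof}

\section{Generalization error with a data-dependent information budget}\label{sec:gen}

\subsection{Review of the existing bounds}
The following inequality is the basis of numerical risk certificates for neural networks \cite{DR,PO}.

\begin{theorem}[\cite{Maurer}; see \cite{Germain} for $n<8$]\label{thm:maurer}
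If $\ell$ takes values in $[0,1]$, then with probability at least $1-\delta$, for all $Q$,
\[
n\,\kl\big(L_S(Q)\|L_\mu(Q)\big)\le D(Q\|P)+\ln\frac{2\sqrt n}{\delta}.
\]
\end{theorem}

Its proof applies Markov's inequality to $\int\exp\{n\,\kl(L_S(w)\|L_\mu(w))\}\,dP$. Maurer showed that the mean of this integral is of order $\sqrt n$ for non-constant binary losses, so that argument cannot be improved.

Catoni's bound \cite{Catoni} has no logarithmic term, but its multiplier must be fixed in advance. Optimizing it formally gives \eqref{eq:goal} with $\xi=1$, which is the envelope of the bounds obtainable from convex comparison functions \cite{Foong,HG}. Union bounds over the multiplier, or over the value of $D(Q\|P)$, make the optimization legitimate \cite{Seldin,RTS,HG}. They either multiply $D(Q\|P)$ by a constant greater than one, or add a term logarithmic in a quantity such as $n$ or $D(Q\|P)$. To our knowledge, no smaller price was known in general. Later work on the $\mathsf f$-informations of \cite{MGY} concerns subadditivity \cite{Abin1,Abin2}, which is a different question.

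\subsection{New upper bounds}

\begin{theorem}\label{thm:main}
Let $\ell$ take values in $[0,1]$. For every $n\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$, for all $Q$,
\[
n\,\kl_+\big(L_S(Q)\|L_\mu(Q)\big)\le D(Q\|P)+\ln\frac{40+9\ln n}{\delta}.
\]
\end{theorem}
The proof is given in Section \ref{pf:main}. Applying the theorem to $\ell$ and to $1-\ell$ gives the two-sided statement at an extra cost of $\ln2$. We have not optimized the numerical constants.

In several standard forms of the bound the price is a constant.

\begin{theorem}\label{thm:two}
Let $\varepsilon_Q=\big(D(Q\|P)+\ln(2/\delta)\big)/n$. Each of the following statements holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] If $\ell$ takes values in $[0,1]$, then $d\big(L_S(Q)\|L_\mu(Q)\big)\le\varepsilon_Q$ for all $Q$ with $L_S(Q)\le L_\mu(Q)$.
\item[(ii)] If $\ell$ takes values in $[0,1]$, the same inequality holds for all $Q$ with $L_S(Q)\ge L_\mu(Q)$.
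\item[(iii)] If $\ell\ge0$, then $L_\mu(Q)-L_S(Q)\le\sqrt{2\varepsilon_Q\,\E_Q\E_\mu\ell^2}$ for all $Q$ with $\E_Q\E_\mu\ell^2<\infty$.
\item[(iv)] If $\mathcal W$ is finite and $(X_w)$ is a centered Gaussian vector with arbitrary covariance and variances $\sigma_w^2$, then for all $Q$,
\[
|\E_QX_w|\le\sqrt{2\,\E_Q\sigma_w^2\,\big(D(Q\|P)+\ln(2/\delta)\big)}.
\]
\end{enumerate}
\end{theorem}
The proof is given in Section \ref{pf:two}.

\begin{remark}
By \eqref{eq:d}, part (i) gives $L_\mu(Q)-L_S(Q)\le\sqrt{2L_\mu(Q)\varepsilon_Q}$, and hence
\[
L_\mu(Q)\le L_S(Q)+\sqrt{2L_S(Q)\varepsilon_Q}+2\varepsilon_Q.
\]
The PAC-Bayes-$\lambda$ bound \cite{Thiemann} and the PAC-Bayes-quadratic bound \cite{PO} follow from the first of these inequalities. So both hold with $\ln(2/\delta)$ in place of $\ln(2\sqrt n/\delta)$. Part (iv) is a high-probability form of the bound of \cite{RZ} for Gaussian statistics. Its constants are those of the two-sided Chernoff bound for one variable.
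\end{remark}

\begin{example}
Take $n=1000$, $\delta=0.05$, $D(Q\|P)=5$ and $L_S(Q)=0.02$. Theorem \ref{thm:maurer} bounds $L_\mu(Q)$ by about $0.0500$, and Theorem \ref{thm:two}(i) bounds it by about $0.0448$. The conjectured bound would give about $0.0431$.
\end{example}

Combining the two methods removes the sample size from the price in the full inequality.

\begin{theorem}\label{thm:free}
There is an absolute constant $C$ with the following property. Let $\ell$ take values in $[0,1]$, and write $H_Q=D(Q\|P)+\ln(1/\delta)$. With probability at least $1-\delta$, for all $Q$,
\[
n\,\kl_+\big(L_S(Q)\|L_\mu(Q)\big)\le H_Q+2\ln\ln(H_Q+3)+C.
\]
\end{theorem}
The proof is given in Section \ref{pf:free}.

\subsection{The conjectured bound is false}

\begin{theorem}\label{thm:false}
For every $\delta\in(0,1)$ and all sufficiently large $n$, there are finite sets $\mathcal Z$ and $\mathcal W$, a loss with values in $\{0,1\}$, a distribution $\mu$ and a prior $P$ such that
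\[
\Pb\Big[\exists Q: n\,\kl_+\big(L_S(Q)\|L_\mu(Q)\big)>D(Q\|P)+\ln\frac1\delta\Big]>\delta.
\]
If $\delta\le0.9$, this probability is greater than $1.1\,\delta$.
\end{theorem}
The proof is given in Section \ref{pf:false}. In particular, \eqref{eq:goal} cannot hold in general with $\xi<1.1$, even if only small $\delta$ is considered.

\section{Future work}\label{sec:future}
\begin{itemize}
\item Does \eqref{eq:goal} hold with an absolute constant $\xi$? By the proof of Theorem \ref{thm:main}, it would suffice to replace $\kappa_n$ in Theorem \ref{thm:max} by a constant.
\item The hypotheses in the proof of Theorem \ref{thm:false} have risk close to one. What is the best $\xi$ when the risks are bounded away from one and $\delta$ is small?
\item What is the price of tuning the $\mathsf f$-divergence bounds of \cite{MGY} on the data? Our arguments use the product form of the exponential.
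\end{itemize}

\section{Proofs of the results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:max}}\label{pf:max}
By monotone convergence we may assume that $\Lambda=\{\lambda_1<\dots<\lambda_m\}$. Put $t_j=\ln\lambda_j$. Partition the event $\{\max_jM_{\lambda_j}>x\}$ into disjoint sets $\mathcal E_j\subset\{M_{\lambda_j}>x\}$, and let $\alpha$ be its probability.

Let $S_1,\dots,S_m$ be the Markov chain in which $S_1$ has the law of $S$ and the step from $S_j$ to $S_{j+1}$ is $T_{\lambda_j/\lambda_{j+1}}$. Each $S_j$ has the law of $S$. By admissibility, $M_{\lambda_j}(S_j)$ is a non-negative supermartingale with mean at most one. Let $N=\sum_j\one\{S_j\in\mathcal E_j\}$. Then $\E N=\alpha$, and Ville's inequality gives $\Pb[N\ge1]\le1/x$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\alpha^2\le\frac{\E N^2}{x},\qquad\text{where}\quad \E N^2=\sum_{j,k}\big\langle\one_{\mathcal E_j},T_{e^{-|t_j-t_k|}}\one_{\mathcal E_k}\big\rangle.
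\end{equation}

The Efron--Stein decomposition \cite[Ch.~8]{OD} gives $T_\rho=\sum_{r=0}^n\rho^r\Pi_r$. The $\Pi_r$ are mutually orthogonal projections that sum to the identity, and $\Pi_0$ is the expectation. For real $\theta$ let
\[
F_\theta=\sum_je^{\mathrm i\theta t_j}\one_{\mathcal E_j}.
\]
Since the sets $\mathcal E_j$ are disjoint, $\|F_\theta\|_2^2=\alpha$ for every $\theta$. For $r\ge1$ we have
\[
e^{-r|t|}=\int_{\mathbb R}e^{\mathrm i\theta t}\frac{r}{\pi(r^2+\theta^2)}\,d\theta.
\]
Therefore
\begin{align*}
\E N^2&=\alpha^2+\int_{\mathbb R}\sum_{r=1}^n\frac{r}{\pi(r^2+\theta^2)}\|\Pi_rF_\theta\|_2^2\,d\theta\\
&\le\alpha^2+\alpha\int_{\mathbb R}\max_{r\in[1,n]}\frac{r}{\pi(r^2+\theta^2)}\,d\theta.
\end{align*}
On the ranges $|\theta|\le1$, $1\le|\theta|\le n$ and $|\theta|\ge n$, the maximum is attained at $r=1$, $r=|\theta|$ and $r=n$, respectively. These ranges contribute $1/2$, $(\ln n)/\pi$ and $1/2$. Hence \eqref{eq:CS} gives $x\alpha^2\le\alpha^2+\kappa_n\alpha$, which proves the first claim.

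Now suppose that every $Rt_j$ is an integer. With $u=e^{-r/R}$ and $Rt\in\mathbb Z$, use instead
\[
e^{-r|t|}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mathrm i\theta Rt}\frac{1-u^2}{1-2u\cos\theta+u^2}\,d\theta.
\]
For $r\ge1$ the fraction is at most $\coth(1/(2R))\le3R$. It is at most $1/|\sin\theta|\le\pi/(2|\theta|)$ for $|\theta|\le\pi/2$, and at most $1$ for $|\theta|\ge\pi/2$. The same argument thus applies with $\kappa_n$ replaced by
\[
\frac12+\frac1\pi\int_0^{\pi/2}\min\Big\{3R,\frac{\pi}{2\theta}\Big\}\,d\theta=1+\frac12\ln(3R).
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
For $n<100$ the claim follows from Theorem \ref{thm:maurer}, so let $n\ge100$. We may assume that $\ell$ is bounded away from $0$ and $1$. Indeed, $\kl_+$ is lower semicontinuous, so a strict violation for $\ell$ is also a violation for $\eta+(1-2\eta)\ell$ for all small $\eta>0$. Fatou's lemma then transfers the probability bound to $\ell$.

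\medskip\noindent\textbf{Step 1: a dual formula.}
For $0<p<1$ and $0<\lambda<1/(1-p)$, define
\begin{align*}
G(\lambda;q,p)&=q\ln\big(1-\lambda(1-p)\big)+(1-q)\ln(1+\lambda p),\\
A_w(\lambda,p)&=e^{-n\lambda(p-p_w)}\prod_{i=1}^n\Big(1+\lambda\big(p-\ell(w,Z_i)\big)\Big).
\end{align*}
The function $G$ is concave in $\lambda$, vanishes at $\lambda=0$, and is strictly decreasing in $q$. Its supremum over $\lambda$ is $\kl_+(q\|p)$. For $0<q<p$ the supremum is attained at $\lambda=(p-q)/(p(1-p))$.

Let $q=L_S(Q)$ and $p=L_\mu(Q)$. Then $\E_Q(p-p_w)=0$. Concavity of the logarithm gives $\E_Q\ln A_w(\lambda,p)\ge nG(\lambda;q,p)$. By \eqref{eq:DV},
\begin{equation}\label{eq:dual}
nG(\lambda;q,p)-D(Q\|P)\le\ln\int A_w(\lambda,p)\,dP.
\end{equation}
It remains to bound the integral uniformly in $(\lambda,p)$. Put $y=y_w=1+\lambda(p-p_w)>0$. Then
\begin{equation}\label{eq:AB}
A_w(\lambda,p)=\psi(\ln y)\,B_w(\lambda/y),\qquad \psi(t)=\exp\{n(1+t-e^t)\}.
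\end{equation}
The parameter $\lambda/y$ depends on $w$, so Theorem \ref{thm:max} does not apply directly. However, $\psi$ is a bump of width $1/\sqrt n$, and on that scale we can interpolate.

\medskip\noindent\textbf{Step 2: interpolation.}
Let $a_w(\lambda)=p_w\big(1-\lambda(1-p_w)\big)$, so that $1-a_w(\lambda)=(1-p_w)(1+\lambda p_w)$. Write $\operatorname{logit}a=\ln(a/(1-a))$. Suppose that $0\le\lambda'\le\bar\lambda\le\lambda''<1/(1-p_w)$ and
\begin{equation}\label{eq:close}
\big|\operatorname{logit}a_w(\lambda')-\operatorname{logit}a_w(\lambda'')\big|\le2/\sqrt n.
\end{equation}
We claim that
\begin{equation}\label{eq:interp}
B_w(\bar\lambda)\le e^{1/8}\big(B_w(\lambda')+B_w(\lambda'')\big).
\end{equation}
For fixed $p_w$, both sides are affine in each of the $n$ observed losses. So it is enough to treat losses in $\{0,1\}$. If $k$ of them equal one and $\zeta=\operatorname{logit}a_w(\lambda)$, then
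\[
\ln B_w(\lambda)=k\zeta-n\ln(1+e^\zeta)+\text{const}.
\]
The second derivative in $\zeta$ is at least $-n/4$. On an interval of length at most $2/\sqrt n$, the function therefore exceeds its chord by at most $1/8$. This proves \eqref{eq:interp}.

Set $\epsilon=\tanh(1/\sqrt n)$ and $\Delta=\ln(1+\epsilon)$. If $0<b\le1/2$ and $b\le b'\le(1+\epsilon)b$, then $b'<1$ and
\begin{equation}\label{eq:logit}
0\le\operatorname{logit}b'-\operatorname{logit}b\le\ln\frac{1+\epsilon}{1-\epsilon}=\frac2{\sqrt n}.
\end{equation}

Let $\bar\psi(t)=e^{1/8}\max_{|t'-t|\le\Delta}\psi(t')$. The function $\psi$ is unimodal with maximum one, and
\[
\int\psi=e^n\,\Gamma(n)\,n^{-n}\le\sqrt{2\pi/n}\;e^{1/(12n)}.
\]
Also $\Delta=n^{-1/2}-\ln\cosh(n^{-1/2})\ge0.95/\sqrt n$. The sum of a unimodal function over a progression of step $\Delta$ is at most its maximum plus $1/\Delta$ times its integral. Hence, for every real $t$,
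\begin{equation}\label{eq:sum}
\sum_{j\in\mathbb Z}\bar\psi(t+j\Delta)\le e^{1/8}\Big(3+\frac1\Delta\int\psi\Big)\le6.4.
\end{equation}

\medskip\noindent\textbf{Step 3: domination by two admissible families.}
Define
\[
U_\rho=\int B_w\Big(\frac{\rho}{1-p_w}\Big)dP\quad(0\le\rho\le1),\qquad
V_\lambda=\int\one\{\lambda(1-p_w)\le1\}\,B_w(\lambda)\,dP\quad(\lambda>0).
\]
By \eqref{eq:TB}, both families are admissible on any countable set of positive parameters. Also $U_0=1$. Let $\rho_j=1-e^{-j\Delta}$ for $j\ge0$ and $\lambda_j=e^{j\Delta}$ for $j\in\mathbb Z$. Put $U^*=\sup_jU_{\rho_j}$ and $V^*=\sup_jV_{\lambda_j}$.

Fix $(\lambda,p)$ and let $s=1-\lambda(1-p)$. Then $1-(\lambda/y)(1-p_w)=s/y\in(0,1]$, so $a_w(\lambda/y)=p_ws/y$. We split the hypotheses into two groups.

Suppose first that $a_w(\lambda/y)\le1/2$. Choose $j\ge0$ with $e^{-(j+1)\Delta}\le s/y\le e^{-j\Delta}$. The parameters $\rho_j/(1-p_w)$ and $\rho_{j+1}/(1-p_w)$ enclose $\lambda/y$. The corresponding values of $a_w$ are $p_we^{-j\Delta}$ and $p_we^{-(j+1)\Delta}\le1/2$, so \eqref{eq:logit} gives \eqref{eq:close}. Moreover, $|\ln y-\ln s-i\Delta|\le\Delta$ for $i\in\{j,j+1\}$. By \eqref{eq:AB} and \eqref{eq:interp},
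\[
A_w(\lambda,p)\le\sum_{i\ge0}\bar\psi(\ln s+i\Delta)\,B_w\Big(\frac{\rho_i}{1-p_w}\Big).
\]

Suppose next that $a_w(\lambda/y)>1/2$. Choose $j$ with $\lambda_j\le\lambda/y\le\lambda_{j+1}$. Then $b=1-a_w(\lambda_j)<1/2$ and $b\le1-a_w(\lambda_{j+1})\le(1+\epsilon)b<1$. So $\lambda_{j+1}<1/(1-p_w)$, and \eqref{eq:logit} again gives \eqref{eq:close}. Thus
\[
A_w(\lambda,p)\le\sum_{i\in\mathbb Z}\bar\psi(\ln\lambda-i\Delta)\,\one\{\lambda_i(1-p_w)\le1\}\,B_w(\lambda_i).
\]

The coefficients $\bar\psi(\cdot)$ in these two bounds do not depend on $w$. Integrating and using \eqref{eq:sum}, we obtain, for all $(\lambda,p)$,
\[
\int A_w(\lambda,p)\,dP\le6.4\,(U^*+V^*).
\]
By Theorem \ref{thm:max}, with probability at least $1-\delta$ both $U^*$ and $V^*$ are at most $1+2\kappa_n/\delta$. On that event the right side is at most $(12.8+25.6\kappa_n)/\delta\le(40+9\ln n)/\delta$. Maximizing over $\lambda$ in \eqref{eq:dual} completes the proof.

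\subsection{Proof of Theorem \ref{thm:two}}\label{pf:two}
\emph{Proof of (i) and (iii).} Let $\nu_0$ be the law of a Poisson process $\omega$ with intensity $n\mu$. For $\beta\ge0$, let $\nu_\beta$ be the law obtained by drawing $w\sim P$ and then a Poisson process with intensity $ne^{-\beta\ell(w,z)}\mu(dz)$. Its density with respect to $\nu_0$ is
\[
M_\beta(\omega)=\int\exp\Big\{n\,\E_\mu\big[1-e^{-\beta\ell(w,Z)}\big]-\beta\sum_{z\in\omega}\ell(w,z)\Big\}\,dP(w).
\]
Adding a point to $\omega$ cannot increase $M_\beta$. So for $\beta_1<\dots<\beta_m$, the sets $\mathcal A_j$ of Lemma \ref{lem:mono} are closed under adding points. Given $w$, a process with a larger $\beta$ is a thinning of one with a smaller $\beta$. Hence the lemma applies. By monotone convergence over rational $\beta$, and lower semicontinuity of $M_\beta$ in $\beta$,
\[
\nu_0\Big(\sup_{\beta\ge0}M_\beta>2/\delta\Big)\le\delta/2.
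\]
Realize $\omega$ as the first $N$ terms of an i.i.d.\ sequence, where $N$ is independent and Poisson with mean $n$. If $S$ lies in the displayed event and $N\le n$, then so does $\omega$. Since $n$ is a median of $N$, we get $\Pb[\sup_{\beta\ge0} M_\beta(S)>2/\delta]\le\delta$. Outside this event, \eqref{eq:DV} gives
\begin{equation}\label{eq:poi}
\E_Q\E_\mu\big[1-e^{-\beta\ell}\big]-\beta L_S(Q)\le\varepsilon_Q\qquad\text{for all }Q\text{ and all }\beta\ge0.
\end{equation}
For (i), use $1-e^{-\beta\ell}\ge(1-e^{-\beta})\ell$ and maximize over $\beta$. For (iii), use $1-e^{-u}\ge u-u^2/2$ for $u\ge0$ and maximize over $\beta$.

\medskip\noindent\emph{Proof of (ii).} Repeat the argument with $\beta\le0$, ordered by $|\beta|$. Now $M_\beta$ is non-decreasing under adding points, so the sets $\mathcal A_j$ are closed under removing points. The intensity increases with $|\beta|$, so Lemma \ref{lem:mono} again applies. Using $\Pb[N\ge n]\ge1/2$, we obtain \eqref{eq:poi} for all $\beta\le0$. The inequality $1-e^{-\beta\ell}\ge(1-e^{-\beta})\ell$ still holds by concavity, and maximizing over $\beta\le0$ gives (ii).

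\medskip\noindent\emph{Proof of (iv).} Write $X_w=\langle h_w,g\rangle$, where $g$ is a standard Gaussian vector with law $\nu_0$. Let $\nu_\beta$ be the law of $g\pm\beta h_w$, with $w\sim P$ and an independent fair sign. Its density is
\[
M_\beta(g)=\int\cosh(\beta X_w)\,e^{-\beta^2\sigma_w^2/2}\,dP.
\]
This function is even and convex in $g$, so the sets $\mathcal A_j$ are symmetric and convex. Anderson's inequality \cite{Anderson} states that for such a set $\mathcal A$ and any vector $h$, the probability $\Pb[g+\beta h\in\mathcal A]$ is non-increasing in $\beta\ge0$. By Lemma \ref{lem:mono}, $\sup_{\beta\ge0} M_\beta\le1/\delta$ with probability at least $1-\delta$. Since $2\cosh u\ge e^{|u|}$, \eqref{eq:DV} then gives
\[
\beta|\E_QX_w|-\tfrac12\beta^2\,\E_Q\sigma_w^2\le D(Q\|P)+\ln(2/\delta)
\]
for all $Q$ and all $\beta\ge0$. Maximizing over $\beta$ proves (iv).

\subsection{Proof of Theorem \ref{thm:free}}\label{pf:free}
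As in Section \ref{pf:main}, assume that $\ell$ is bounded away from $0$ and $1$. We first show that there is an absolute constant $C_0$ such that, for all $R\ge1$ and $x\ge1$,
\begin{equation}\label{eq:local}
\Pb\Big[\exists Q:\ b_Q\le R,\ \ n\,\kl_+\big(L_S(Q)\|L_\mu(Q)\big)>b_Q\Big]\le\frac{C_0(1+\ln R)}{x},
\end{equation}
where $b_Q=D(Q\|P)+\ln x$. Taking $C_0\ge40$, we may assume that $x\ge40$. If $n<648R^2$, then \eqref{eq:local} follows from Theorem \ref{thm:main}. So let $n\ge648R^2$.

Let $Q$ be as in \eqref{eq:local}, with $q=L_S(Q)$ and $p=L_\mu(Q)$. Choose $q'\in(q,p)$ with $n\,\kl(q'\|p)=b_Q$. Put $u=p-q'$ and $\lambda^*=u/(p(1-p))$. There are three cases.

\medskip\noindent\emph{Case 1: $\lambda^*>1/4$ and $p\le1/2$.} Then $p<8u$, and \eqref{eq:d} gives $u/16\le d(q'\|p)\le R/n$. Hence $n\,d(1-q'\|1-p)\le2nu^2\le1$. It follows that $n\,d(q\|p)>b_Q-1$. By Theorem \ref{thm:two}(i), such a $Q$ exists with probability at most $2e/x$.

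\medskip\noindent\emph{Case 2: $\lambda^*>1/4$ and $p>1/2$.} Then $1-q'<9u$, and \eqref{eq:d} gives $u/18\le d(1-q'\|1-p)\le R/n$. Hence $n\,d(q'\|p)\le2nu^2\le1$. It follows that $n\,d(1-q\|1-p)>b_Q-1$. By Theorem \ref{thm:two}(ii), applied to $1-\ell$, such a $Q$ exists with probability at most $2e/x$.

\medskip\noindent\emph{Case 3: $\lambda^*\le1/4$.} Round $\lambda^*$ down to a point $\lambda$ of $\Lambda=\{e^{j/R}:j\in\mathbb Z\}$. By the properties of $G$,
\[
nG(\lambda;q,p)>nG(\lambda;q',p)\ge e^{-1/R}b_Q\ge b_Q-1.
\]
So \eqref{eq:dual} gives $\int A_w(\lambda,p)\,dP>x/e$.

For every $w$ we have $y\ge3/4$ and thus $\lambda/y\le1/3$. Enclose $\lambda/y$ between two consecutive points of $\{\lambda e^{j\Delta}:j\in\mathbb Z\}$. Both are at most $1/2$. For $0<t\le1/2$,
\[
\Big|\frac{d}{d\ln t}\operatorname{logit}a_w(t)\Big|=\frac{t}{(1-t(1-p_w))(1+tp_w)}\le1.
\]
Since $\Delta\le1/\sqrt n$, condition \eqref{eq:close} holds. By \eqref{eq:AB} and \eqref{eq:interp},
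\[
\int A_w(\lambda,p)\,dP\le6.4\,\bar V_\lambda,\qquad \bar V_\lambda:=\frac1{6.4}\sum_{j\in\mathbb Z}\bar\psi(-j\Delta)\,V_{\lambda e^{j\Delta}}.
\]
The coefficients do not depend on $\lambda$ or $p$, so by \eqref{eq:sum} the family $(\bar V_\lambda)_{\lambda\in\Lambda}$ is admissible. By the second part of Theorem \ref{thm:max}, Case 3 occurs with probability at most
\[
\frac{1+\frac12\ln(3R)}{x/(6.4e)-1}.
\]
Adding the three cases proves \eqref{eq:local}.

\medskip
Now apply \eqref{eq:local} with $R_j=\exp(2^j)$ and $x_j=2C_04^j/\delta$, for $j\ge1$. The failure probabilities sum to at most $\delta$. Fix an absolute constant $j_0$ such that $\ln(2C_04^j)\le R_j/2$ for all $j\ge j_0$. Given $Q$, take the least $j\ge j_0$ with $R_j\ge2H_Q$. Then $D(Q\|P)+\ln x_j\le R_j$. Outside the failure events we therefore have
\[
n\,\kl_+\big(L_S(Q)\|L_\mu(Q)\big)\le H_Q+\ln(2C_0)+2\ln(2^j).
\]
Since $2^j\le\max\{2^{j_0},2\ln(2H_Q)\}$, the theorem follows.

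\subsection{Proof of Theorem \ref{thm:false}}\label{pf:false}
Let $\delta\le0.9$ and $\delta'=\delta/0.9$. We construct examples whose failure probability is at least $\delta'-o(1)$. This proves the second claim. For $\delta=0.9$ the failure probability tends to one, so the same examples also cover every $\delta>0.9$. The construction has a parameter $k\ge2$, and $o(1)$ refers to $n\to\infty$ followed by $k\to\infty$.

\medskip\noindent\textbf{The learning problem.}
We use polynomial secret sharing \cite{Shamir}. Choose an integer $m$, a finite field $\F$ with $|\F|\ge n^4$, and a set $\mathcal G\subset\F$ of density $\theta$, such that as $n\to\infty$,
\[
\binom nk m^{1-k}\to k,\qquad\theta\to0.3/k.
\]
In particular, $n/m\to0$. Define $\eta$ by $(1-\eta)^n=\delta'$.

A sample point is $Z=(J,X,Y,\tau)$ with independent components. The \emph{site} $J$ is uniform on $\{1,\dots,m\}$, $X$ is uniform on $\F\setminus\{0\}$, $Y$ is uniform on $\F$, and $\tau$ is Bernoulli with mean $\eta$. A hypothesis is a tuple $w=(g_1,\dots,g_m)$ of polynomials over $\F$ of degree less than $k$. Its loss is $0$ if $\tau=0$ and $Y=g_J(X)$, and $1$ otherwise. All hypotheses have the same risk $p=1-(1-\eta)/|\F|$.

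The prior is $P=0.825P_1+0.175P_2$. Under each of $P_1$ and $P_2$, all coefficients are independent and the non-constant ones are uniform on $\F$. The constant terms are uniform on $\F\setminus\mathcal G$ under $P_1$, and uniform on $\mathcal G$ under $P_2$.

It suffices to find $\rho\in[0,1]$, depending on $S$, such that
\begin{equation}\label{eq:want}
U_\rho=\int B_w(\lambda)\,dP>1/\delta,\qquad\lambda=\rho/(1-p).
\end{equation}
Indeed, take $dQ\propto B_w(\lambda)\,dP$. The losses are binary and the risks are equal, so the equality case of \eqref{eq:DV} gives
\[
\ln U_\rho=nG(\lambda;L_S(Q),p)-D(Q\|P)\le n\,\kl_+(L_S(Q)\|p)-D(Q\|P).
\]
When $\rho=1$ we have $L_S(Q)=0$, and we use the convention $0\ln0=0$.

\medskip\noindent\textbf{A typical sample.}
Let $K$ be the number of $k$-subsets of the sample whose points share a site. As $n\to\infty$ we have $\E K\to k$ and $m(n/m)^{k+1}\to0$. The last quantity bounds the probability that some site receives more than $k$ points. The indicators of two subsets that overlap in at most one point are independent. Hence
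\[
\operatorname{Var}K\le\E K+\sum_{j=2}^{k-1}m(n/m)^{2k-j}\to k.
\]
Thus, with probability $1-o(1)$, the $X_i$ are distinct, no site has more than $k$ points, and $K=(1+o(1))k$.

At each site with exactly $k$ points there is a unique interpolating polynomial of degree less than $k$. Call its value at $0$ the \emph{secret} of that site. Given the sites and the $X_i$, each secret is uniform on $\F$. Let $N$ be the number of secrets in $\mathcal G$. Its mean is at most $\theta\,\E K=O(1)$, so $N\le\sqrt k$ with probability $1-o(1)$.

These properties are independent of the $\tau_i$. So with probability $\delta'-o(1)$ they all hold and every $\tau_i$ is zero. Fix such a sample.

\medskip\noindent\textbf{The mixture.}
Put $c=1-\rho+\rho/(1-\eta)$ and $\tilde\rho=\rho/((1-\eta)c)$. Then
\[
B_w(\lambda)=c^n\prod_{i=1}^n\Big(1-\tilde\rho+\tilde\rho\,|\F|\,\one\{Y_i=g_{J_i}(X_i)\}\Big).
\]
The weighted AM--GM inequality gives $c^n\ge(\delta')^{-\rho}$. As $\rho$ runs over $[0,1]$, so does $\tilde\rho$, and $1-\rho=c(1-\tilde\rho)$.

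Under each of $P_1$ and $P_2$, the expectation of the product factors over the sites. Given the constant term of $g_j$, its values at any $k-1$ distinct non-zero points are independent and uniform. Expanding the product shows that a site with fewer than $k$ points contributes the factor one. A site with $k$ points and secret $v$ contributes
\[
1-r+r\,|\F|\,\Pb[g_j(0)=v],\qquad r=\tilde\rho^{\,k}.
\]
Therefore $U_\rho=c^n\,\Phi(r)$, where
\[
\Phi(r)=0.825\,(1-r)^N\Big(1+\frac{r\theta}{1-\theta}\Big)^{K-N}+0.175\Big(1-r+\frac r\theta\Big)^N(1-r)^{K-N}.
\]

If $N=0$, choose $r=1$. Then
\[
\Phi(1)\ge0.825\,(1-\theta)^{-K}=0.825\,e^{0.3}+o(1)>1.113.
\]
If $N\ge1$, choose $r=0.7/k$. Then
\[
\Phi(r)\ge0.825+0.175\cdot\tfrac{10}{3}\,e^{-0.7}-o(1)>1.113.
\]
In both cases $\tilde\rho=r^{1/k}\to1$, so $\rho\to1$. Hence
\[
U_\rho\ge(1-o(1))\,\frac{1.113}{\delta'}=(1-o(1))\,\frac{1.0017}{\delta}>\frac1\delta.
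\]
This is \eqref{eq:want}, and the proof is complete.

\end{document}
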